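\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}\nolimits}

\begin{document}

\title{Pseudo-quaternionic-K\"ahlerian manifolds of non-zero scalar curvature with non-irreducible holonomy}
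\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Bezvitnaya, the restricted holonomy group of a pseudo-quaternionic-K\"ahlerian manifold of non-zero scalar curvature is either irreducible or one of two groups in signature $(4r,4r)$. The existence of the larger one, $\Sp(1)\cdot\Sp(r,r)_W$, was left open. We realize it for every $r$ by a geodesically complete metric, which finishes the classification of the connected holonomy groups. We also find all manifolds with non-irreducible holonomy. Locally they are the bundles of quaternionic connections of quaternionic manifolds of dimension $4r$, and for complete manifolds this holds globally. We list their full holonomy groups and show that none of these manifolds is compact.
\end{abstract}

\section{Introduction and the results}

Pseudo-quaternionic-K\"ahlerian manifolds form one of the basic classes of Einstein manifolds with special holonomy \cite{AC05,Besse}. Such a manifold is a triple $(M,g,Q)$, where $g$ has signature $(4r,4s)$, $m=r+s>1$, and $Q\subset\fso(TM)$ is a parallel subbundle locally spanned by anticommuting almost complex structures $I_1$, $I_2$, $I_3=I_1I_2$. We write $G\subset\Sp(1)\cdot\Sp(r,s)$ for the holonomy group and $G^0$ for the restricted holonomy group. Manifolds are connected, Hausdorff and without boundary, and \emph{complete} means geodesically complete.

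By \cite{AC05}, the curvature tensor equals $\nu R_0+R'$, where $\nu=\frac{\rm scal}{4m(m+2)}$, the tensor $R'$ takes values in $\fsp(r,s)$, and
$$R_0(X,Y)=\frac12\sum_\alpha g(X,I_\alpha Y)I_\alpha+\frac14\Big(X\wedge Y+\sum_\alpha I_\alpha X\wedge I_\alpha Y\Big).$$
Here $\alpha=1,2,3$ and $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. Marking the component in $Q$ by a subscript, we have
\begin{equation}\label{RQ}
R_Q(X,Y)=\frac\nu2\sum_\alpha g(X,I_\alpha Y)I_\alpha.
\end{equation}

Write $\Hq^{r,r}=W\oplus W_1$ with isotropic quaternionic subspaces $W$ and $W_1$. We need three subgroups of $\Sp(1)\cdot\Sp(r,r)$: the stabilizer $H_1=\Sp(1)\cdot\Sp(r,r)_W$ of $W$, the stabilizer $H_0\cong\Sp(1)\cdot\GL(r,\Hq)$ of both subspaces, and the stabilizer $\hat H_0$ of the unordered pair $\{W,W_1\}$. The groups $H_0$ and $H_1$ are connected, and $H_0$ has index two in $\hat H_0$. The only proper non-zero invariant subspaces of $H_0$ are $W$ and $W_1$, and the only one of $H_1$ is $W$. Our starting point is the following result.

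\medskip
\noindent{\bf Theorem A} (Bezvitnaya \cite{Bez}). {\it If $\nu\neq0$ and $G^0$ is not irreducible, then $s=r$ and $G^0$ is conjugate to $H_0$ or to $H_1$.}
\medskip

The group $H_0$ is the holonomy group of the symmetric space $\SL(r+1,\Hq)/S(\GL(1,\Hq)\times\GL(r,\Hq))$. The group $H_1$ appears in \cite{Bez} only as a candidate, and its realization is named there as the step missing from the classification. Galaev \cite{Gal} later described the possible holonomy algebras of all Einstein manifolds that are not Ricci-flat, and constructed metrics in signature $(2,n)$. We know of no earlier realization of $H_1$. Here we realize this group and describe all manifolds to which Theorem A applies.

Let $s=r$. By a \emph{polarization} of $M$ we mean a parallel, isotropic, $Q$-invariant distribution $\W$ of rank $4r$. It is integrable, and its leaves are totally geodesic. By Theorem A, a manifold with $\nu\ne0$ and non-irreducible $G^0$ has a polarization, possibly after passing to a double cover. Multiplying $g$ by a non-zero constant does not change the neutral signature, so we may assume that $\nu=-2$.

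We recall some facts from quaternionic geometry, see \cite{Sal,AM} and \cite[Section 4.1]{CS}. Let $N$ be a manifold of dimension $4r\geq4$ with an almost quaternionic structure $Q\subset{\rm End}(TN)$. A \emph{quaternionic connection} is a torsion-free connection preserving $Q$. If $\nabla$ is one, then all of them are of the form $\nabla+S^\xi$ for a unique $1$-form $\xi$, where
$$S^\xi_XY=\xi(X)Y+\xi(Y)X-\sum_\alpha\big(\xi(I_\alpha X)I_\alpha Y+\xi(I_\alpha Y)I_\alpha X\big).$$
For a bilinear form $b$ put $R^b(X,Y)=S^{b(X,\cdot)}_Y-S^{b(Y,\cdot)}_X$. If $r>1$, the curvature of $\nabla$ has the form
\begin{equation}\label{dec}
R^\nabla=R^B+F,
\end{equation}
where $B$ is a bilinear form and $F$ takes values in $\fsl(r,\Hq)$, the trace-free endomorphisms commuting with $Q$. If $r=1$, then $Q$ is an oriented conformal structure, and \eqref{dec} has one more term, the half of the Weyl tensor that takes values in $Q$. The manifold $N$ is \emph{quaternionic} if it has a quaternionic connection and, for $r=1$, this term vanishes. It is \emph{flat} if it is locally isomorphic to $\Hq^r$, or equivalently to $\HP^r$.

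For a quaternionic manifold $N$ let $\pi:A(N)\to N$ be the affine bundle whose fibre over $x$ consists of the values at $x$ of the quaternionic connections. A choice of $\nabla$ identifies $A(N)$ with $T^*N$. It also splits a tangent vector $V$ at $\xi\in T^*N$ into the horizontal part $X=\pi_*V$ and the vertical part $\zeta\in T^*_{\pi(\xi)}N$. Define a metric by
\begin{equation}\label{gN}
g_N(V,V)=2\Big(\zeta(X)+B(X,X)-\xi(X)^2+\sum_\alpha\xi(I_\alpha X)^2\Big).
\end{equation}
This metric is not new. Up to a constant factor it is the Einstein metric of \v Cap and Mettler on the bundle of Weyl structures \cite{CM1,CM2}, and it does not depend on $\nabla$. Almost quaternionic structures on $A(N)$ were studied by Chrysikos, Gregorovi\v c and Winther \cite{CGW} in connection with ${\rm SO}^*(2n)\Sp(1)$-structures. Our results are as follows.

\begin{theorem}\label{T1}
Let $N$ be a quaternionic manifold of dimension $4r\geq4$. Then $(A(N),g_N)$ is a pseudo-quaternionic-K\"ahlerian manifold of signature $(4r,4r)$ with $\nu=-2$, and the fibres of $\pi$ are the leaves of a polarization. These leaves are complete. The holonomy group of $A(N)$ is $H_0$ if $N$ is flat, and it is $H_1$ otherwise.

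Conversely, every polarized pseudo-quaternionic-K\"ahlerian manifold with $\nu=-2$ is locally isomorphic to $A(N)$ for some quaternionic manifold $N$.
\end{theorem}

The model for this statement is the theorem of Dunajski and Mettler \cite{DM}, which relates anti-self-dual Einstein metrics of signature $(2,2)$ with a parallel field of null planes to projective surfaces. The next theorem is global. It makes no assumption on the fundamental group or on the regularity of the foliation.

\begin{theorem}\label{T2}
Let $M$ be a polarized pseudo-quaternionic-K\"ahlerian manifold with $\nu=-2$ whose leaves are complete. Then the space of leaves is a Hausdorff quaternionic manifold $N$, and $M$ is isomorphic to $A(N)$. Thus $N\mapsto A(N)$ is a bijection between the isomorphism classes of quaternionic manifolds and those of polarized pseudo-quaternionic-K\"ahlerian manifolds with $\nu=-2$ and complete leaves.
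\end{theorem}

It remains to ask when $A(N)$ itself is complete. A \emph{Wolf space} is a simply connected Riemannian quaternionic-K\"ahlerian symmetric space of compact type \cite{Wolf}. Examples are $\HP^r$ and the Grassmannian $\Gr_2(\Co^{r+2})$. In dimension four, quaternionic-K\"ahlerian means Einstein and quaternionic.

\begin{theorem}\label{T3}
Let $(N,h)$ be a Riemannian quaternionic-K\"ahlerian manifold. If $N$ is a Wolf space, then $A(N)$ is complete. If $A(N)$ is complete, then $N$ is compact and has positive scalar curvature.
\end{theorem}

These theorems have the following consequences.

\begin{corollary}\label{C1}
For every $r\geq1$ the manifold $A(\Gr_2(\Co^{r+2}))$ is complete and simply connected, and its holonomy group is $\Sp(1)\cdot\Sp(r,r)_W$. Hence the restricted holonomy groups of pseudo-quaternionic-K\"ahlerian manifolds of non-zero scalar curvature are exactly $\Sp(1)\cdot\Sp(r,s)$, $\Sp(1)\cdot\Sp(r,r)_W$ and the holonomy groups of the simply connected symmetric spaces of non-zero scalar curvature classified in \cite{AC05}. Each of them belongs to a complete simply connected manifold.
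\end{corollary}

\begin{corollary}\label{C2}
Let $\nu\ne0$ and let $G^0$ be not irreducible. Then the full holonomy group $G$ is $H_0$, $\hat H_0$ or $H_1$, and all three occur. If $M$ is complete, then after rescaling it is isomorphic to $A(N)$, where either $N=\HP^r$ and $G=H_0$, or $N$ is not flat and $G=H_1$.
\end{corollary}

\begin{corollary}\label{C3}
The restricted holonomy group of a compact pseudo-quaternionic-K\"ahlerian manifold of non-zero scalar curvature is irreducible.
\end{corollary}

We do not determine all quaternionic manifolds $N$ for which $A(N)$ is complete. For a Riemannian quaternionic-K\"ahlerian $N$, the two conditions in Theorem \ref{T3} coincide if $r=1$ by Hitchin's theorem \cite[Chapter 13]{Besse}. For $r>1$ their coincidence is the LeBrun--Salamon conjecture, proofs of which were recently announced in \cite{OAI,HLW}. We do not use these results.

\section{Proof of Theorem \ref{T1}}\label{S2}

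Identify $T_xN$ with the space $\Hq^r$ of columns, so that $Q$ consists of the right multiplications by imaginary quaternions. Identify a covector $\xi$ with the row $z$ for which $\xi(X)={\rm Re}(zX)$. Then $S^\xi_XY=XzY+YzX$, and $\xi\circ S^\xi_X$ is the row $2zXz$. We get
\begin{equation}\label{parts}
(S^\xi_X)_Q=-\sum_\alpha\xi(I_\alpha X)I_\alpha,\qquad \tr S^\xi_X=4(r+1)\xi(X),
\end{equation}
and
\begin{equation}\label{comm}
[S^\xi_X,S^\xi_Y]=R^b(X,Y),\qquad\text{where } b(X,\cdot)=-\tfrac12\,\xi\circ S^\xi_X.
\end{equation}
Indeed, both sides of \eqref{comm} send $Z$ to $ZzYzX+XzYzZ-ZzXzY-YzXzZ$. By \eqref{parts}, a sum $\sum_iS^{\xi_i}_{X_i}$ lies in $\fsl(r,\Hq)$ if and only if $\sum_i\xi_i(JX_i)=0$ for all $J\in\Real\,\id\oplus Q$.

Let $A=A(N)$. For tangent vectors $V,V',V_i$ of $A$ we denote their projections to $N$ by $X,X',X_i$.

\begin{lemma}\label{L1}
Let $\sigma$ be a $1$-form and $C$ a $2$-form on $A$, both with values in $\pi^*T^*N$.

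{\rm(a)} If $\sigma(V)(JX')=\sigma(V')(JX)$ for all $J\in\Real\,\id\oplus Q$, then $\sigma=0$.

{\rm(b)} Suppose that for all $J\in\Real\,\id\oplus Q$
\begin{equation}\label{cyc}
C(V_1,V_2)(JX_3)+C(V_2,V_3)(JX_1)+C(V_3,V_1)(JX_2)=0.
\end{equation}
Then $C(V,V')$ depends only on $X$ and $X'$, and $C(I_\alpha X,I_\alpha X')=C(X,X')$.
\end{lemma}

\noindent{\it Proof.} (a) Taking $J=\id$, we see that $\sigma$ vanishes on vertical vectors and that $b(X,X')=\sigma(V)(X')$ is a symmetric bilinear form. The hypothesis then says that each $I_\alpha$ is $b$-symmetric. Hence
$$b(I_3X,X')=b(X,I_2I_1X')=-b(X,I_3X')=-b(I_3X,X'),$$
and $b=0$.

(b) If $V_1$ is vertical, then (a) applies to $\sigma=C(V_1,\cdot)$. This gives the first claim. Now complexify, and let $X_1,X_2$ be of type $(1,0)$ for $I_1$. The endomorphisms $J=\id+iI_1$ and $I_2J$ annihilate $X_1$ and $X_2$, and their images together span $T_xN\otimes\Co$. So \eqref{cyc} gives $C(X_1,X_2)=0$. Thus $C$ is of type $(1,1)$ for $I_1$, and likewise for $I_2$ and $I_3$. $\Box$

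\medskip
\noindent{\bf The structure on $A$.} A point $a\in A$ is the value $\nabla^a$ of a connection at $\pi(a)$. So $\pi^*TN$ has a tautological connection $D$, given by $D_V\pi^*Y=\nabla^a_XY$ for $V\in T_aA$. It preserves $\pi^*Q$ and therefore the tensor $S$. The $\pi^*TN$-valued form $\theta=\pi_*$ satisfies $d^D\theta=0$, because each $\nabla^a$ is torsion-free.

After a choice of $\nabla$ we have $D_V=(\pi^*\nabla)_V+S^\xi_X$, and hence
$$R^D(V,V')=R^\nabla(X,X')+S^{\zeta}_{X'}-S^{\zeta'}_X+[S^\xi_X,S^\xi_{X'}].$$
By \eqref{dec} and \eqref{comm},
\begin{equation}\label{RD}
R^D(V,V')=F(X,X')+S^{\rho(V)}_{X'}-S^{\rho(V')}_X,\qquad \rho(V)=\zeta+B(X,\cdot)-\tfrac12\,\xi\circ S^\xi_X.
\end{equation}
Since $F$ takes values in $\fsl(r,\Hq)$, Lemma \ref{L1}(a) shows that $\rho$ does not depend on $\nabla$.

We identify $TA$ with $\pi^*(TN\oplus T^*N)$ by means of $(\theta,\rho)$. The vertical distribution $\W$ becomes the second summand, and \eqref{gN} reads
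$$g_N(V,V')=\rho(V)(X')+\rho(V')(X).$$
Put $I_\alpha(X,\eta)=(I_\alpha X,-\eta\circ I_\alpha)$. These endomorphisms are skew-symmetric and satisfy the quaternionic relations. They span a bundle that we again call $Q$. From \eqref{parts} and \eqref{RD} we obtain
\begin{equation}\label{RDQ}
R^D_Q(V,V')=-\sum_\alpha\big(\rho(V)(I_\alpha X')-\rho(V')(I_\alpha X)\big)I_\alpha=-\sum_\alpha g_N(V,I_\alpha V')I_\alpha.
\end{equation}

The connection $\hat D=D\oplus D^*$ on $TA$ preserves $g_N$, $Q$ and $\W$. Its torsion is $(0,C)$, where $C=d^D\rho$. Apply the Bianchi identity $d^DR^D=0$ to \eqref{RD}. Since $D$ preserves the bundle $\fsl(r,\Hq)$, the cyclic sum of the endomorphisms $S^{C(V_1,V_2)}_{X_3}$ lies in $\fsl(r,\Hq)$. This is \eqref{cyc}, so Lemma \ref{L1}(b) applies.

Let $K_VV'\in\W$ be the covector $Z\mapsto C(X',Z)(X)$. The endomorphism $K_V$ is skew-symmetric and annihilates $\W$. It commutes with $Q$ by Lemma \ref{L1}(b). The torsion of $\hat D+K$ on $V,V'$ is the covector
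$$Z\mapsto C(X,X')(Z)+C(X',Z)(X)-C(X,Z)(X'),$$
which is zero by \eqref{cyc} with $J=\id$. Therefore $\hat D+K$ is the Levi-Civita connection of $g_N$. It preserves $Q$ and $\W$ and induces $D$ on $TA/\W$. So $A$ is pseudo-quaternionic-K\"ahlerian, $\W$ is a polarization, and comparing \eqref{RQ} with \eqref{RDQ} gives $\nu=-2$.

For vertical $V$ we have $K_V=0$, $D_V=(\pi^*\nabla)_V$ and $\rho(V)=\zeta$. Hence the straight lines in the fibres are geodesics, and the leaves are complete.

\medskip
\noindent{\bf The holonomy group of $A$.} Since $\W$ is parallel, $G\subset H_1$. By Theorem A, either $G=G^0=H_1$ or $G^0=H_0$.

Suppose that $G^0=H_0$. Then near any point $\W$ has a parallel isotropic complement $\W_1$. The leaves of $\W_1$ are locally the images of sections $\varsigma$ of $\pi$. For $V,V'\in\W_1$ we have $g_N(R(V,V')\cdot,\cdot)=g_N(R(\cdot,\cdot)V,V')=0$. So the quaternionic connection $\varsigma^*D$ is flat. In its affine coordinates $Q$ is constant, and hence $N$ is flat.

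Conversely, let $N$ be flat. To compute $C$ we may take $N=\Hq^r$ with the trivial connection. For constant horizontal fields $V,V'$ we have $\rho(V')=-zX'z$ and
$$D_V(\rho(V'))=-\rho(V')\circ S^\xi_X=zX'zXz+zXzX'z.$$
This is symmetric in $X$ and $X'$, so $C=0$. Then $\hat D$ is the Levi-Civita connection. It preserves the globally defined complement $\ker\rho$ of $\W$, so $G\subset H_0$. By Theorem A, $G=H_0$.

\medskip
\noindent{\bf The converse statement.} Let $(M,g,Q,\W)$ be polarized, with $\nu=-2$. Suppose that the leaves are the fibres of a surjective submersion $\pi:M\to N$; this always holds locally. The Levi-Civita connection induces a connection $\bar\nabla$ on $TM/\W=\pi^*TN$. If $V,V'$ are lifts of vector fields $Y,Y'$ on $N$, the vanishing of the torsion gives
\begin{equation}\label{tf}
\bar\nabla_V\pi^*Y'-\bar\nabla_{V'}\pi^*Y=\pi^*[Y,Y'].
\end{equation}
Taking $Y=0$, we see that the sections $\pi^*Y'$ are parallel along the fibres. The bundle $Q$ acts faithfully on $TM/\W$ and is parallel, and the fibres are connected. So $Q$ descends to an almost quaternionic structure on $N$. By \eqref{tf}, $\varsigma^*\bar\nabla$ is a quaternionic connection for every local section $\varsigma$ of $\pi$.

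If $r=1$, we must check the condition on the Weyl tensor. Choose a $Q$-invariant isotropic complement to $\W$, and put $b(X,Y)=g({\rm pr}_\W\,\varsigma_*X,\varsigma_*Y)$. Then
$$g(\varsigma_*X,I_\alpha\varsigma_*Y)=b(X,I_\alpha Y)-b(Y,I_\alpha X).$$
By \eqref{RQ} and \eqref{parts}, the $Q$-component of the curvature of $\varsigma^*\bar\nabla$ is $R^b_Q$. So the half of the Weyl tensor with values in $Q$ equals $R^{b-B}_Q$. It lies in the $5$-dimensional irreducible $\Sp(1)$-module, which does not occur in $T^*N\otimes T^*N$, and hence it vanishes. Thus $N$ is quaternionic for every $r$.

For $y\in M$ and $V\in T_yM$, the vector $\bar\nabla_V\pi^*Y$ depends on $V$ only through $\pi_*V$. It is the value of $\varsigma^*\bar\nabla$ at $\pi(y)$ for any section $\varsigma$ through $y$. This defines a smooth map
\begin{equation}\label{Phi}
\Phi:M\to A(N)
\end{equation}
over $N$ with $\Phi^*D=\bar\nabla$. Take a local basis $I_\alpha$ of $Q$ on $N$ and use it on both manifolds. By \eqref{RQ} and \eqref{RDQ}, $\Phi$ pulls back the forms $g_N(\cdot,I_\alpha\cdot)$ to the forms $\Omega_\alpha=g(\cdot,I_\alpha\cdot)$. These forms are non-degenerate, so $\Phi$ is a local diffeomorphism. They determine the $I_\alpha$, through $\Omega_1(\cdot,I_2\cdot)=\Omega_3$ and its cyclic permutations, and hence they determine the metric. So $\Phi$ is a local isometry that preserves $Q$ and the polarization. $\Box$

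\section{Proof of Theorem \ref{T2}}

The proof rests on a local form of the Calabi--Markus phenomenon \cite{CaMa}. We move from the flat model to $M$ along short curves, a technique used by Frances \cite{Fr} for automorphism groups of Cartan geometries.

Let $L=\GL(r+1,\Hq)/\Real^*$, with Lie algebra $\fl$. Give $\HP^r$ the metric for which the projection from the unit sphere of $\Hq^{r+1}$ is a Riemannian submersion. Hyperplanes are quaternionic projective hyperplanes.

\begin{lemma}\label{L2}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. For all $a\in L$ and $x\in\HP^r$ there exist a path $c$ from $x$ to a point $y$ and a hyperplane $\Pi$ such that $c$ and $ac$ have length at most $\varepsilon$, and
$${\rm dist}(y,\Pi)\geq\delta,\qquad{\rm dist}(ay,a\Pi)\geq\delta.$$
\end{lemma}

\noindent{\it Proof.} The group $\Sp(r+1)$ acts by isometries. By the singular value decomposition we may therefore assume that $a={\rm diag}(\lambda_0,\dots,\lambda_r)$ with all $\lambda_i>0$. Let $x=[v]$ with $|v|=1$, and rescale $a$ so that $w=av$ is a unit vector. Fix $\eta>0$ with $2\sqrt{r+1}\,\eta\leq\min(\varepsilon,1)$.

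Some coordinate satisfies $|w_i|\geq\eta$. Among such indices choose $j$ with the smallest $\lambda_j$. Write $v=v'+v''$ and $w=w'+w''$, where $v'$ and $w'$ contain the coordinates with $\lambda_i\geq\lambda_j$. Then
$$|w''|\leq\sqrt r\,\eta,\qquad |v'|\leq\frac1{\lambda_j}=\frac{|v_j|}{|w_j|}\leq\frac{|v_j|}{\eta}.$$
Put $T=\max(1,\eta^2/|v_j|)$ and, for $1\leq t\leq T$,
$$c(t)=[tv'+v''],\qquad\text{so that}\qquad ac(t)=[w'+t^{-1}w''].$$
The two curves in brackets are segments starting at unit vectors, of lengths at most $\eta$ and $\sqrt r\,\eta$. They stay at distance between $1/2$ and $2$ from the origin. Hence $c$ and $ac$ have length at most $\varepsilon$. At $t=T$ the $j$-th coordinates of both segments have modulus at least $\eta^2$. The hyperplane $\Pi=\{v_j=0\}$ satisfies $a\Pi=\Pi$, so we may take $\delta=\eta^2/2$. $\Box$

\medskip
Fix $o\in\HP^r$ and put $\Pi_0=o^\perp$. Let $P\subset L$ be the stabilizer of $o$, and let $L_0\cong\Sp(1)\cdot\GL(r,\Hq)$ be the stabilizer of the pair $(o,\Pi_0)$. The group $P$ is connected and equals $L_0\ltimes P_+$. Here $P_+\cong(\Real^{4r})^*$ acts simply transitively on the hyperplanes that do not contain $o$.

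We use the canonical Cartan connection of a quaternionic manifold $N$, see \cite[Sections 4.1 and 5.1]{CS} and \cite[Section 2]{CM1}. Let $\G(N)\to A(N)$ be the bundle of $L_0$-frames of $\pi^*TN$. It is a principal $P$-bundle over $N$. An element $Z\in P_+$ keeps a frame $u$ and translates the point of $A(N)$ by the covector $Z\circ u^{-1}$. This bundle carries an $\fl$-valued $1$-form $\omega$ that is natural under local isomorphisms of quaternionic manifolds. The form $\omega$ is a linear isomorphism on every tangent space, reproduces the generators of the $P$-action, and is transformed by $p\in P$ into $\Ad(p^{-1})\omega$. For $N=\HP^r$ we have $\G(N)=L$.

\medskip
\noindent{\bf An action of $P$.} Let $M$ be as in the theorem, and let $\G\to M$ be the principal bundle of $L_0$-frames of $TM/\W$. The locally defined maps \eqref{Phi} identify $\G$ locally with open subsets of bundles $\G(N)$. On overlaps these identifications differ by local isomorphisms of the leaf spaces. So $\omega$ and the infinitesimal action of $P$ are defined on all of $\G$.

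The integral curves of the generators of $P_+$ are the parallel frames along the geodesics in the leaves. These commuting vector fields are complete by assumption. They define an action of $P_+$ that is normalized by $L_0$, and so $P$ acts on $\G$. The orbits are the preimages of the leaves. Since $P$ is connected, $\omega$ is still equivariant. Thus, for curves $v(t)$ in $\G$ and $p(t)$ in $P$,
\begin{equation}\label{equiv}
\omega\Big(\frac{d}{dt}(vp)\Big)=\Ad(p^{-1})\,\omega(\dot v)+p^{-1}\dot p.
\end{equation}

\medskip
\noindent{\bf The action is proper.} Suppose that the sequences $u_n$ and $u_np_n$ lie in a compact subset of $\G$. We must show that $p_n$ lies in a compact subset of $P$.

Let $U=\Sp(r+1)/\{\pm1\}\subset L$. Choose an $\Ad(U)$-invariant Euclidean norm on $\fl$ for which $U\to\HP^r$ is a Riemannian submersion. Through $\omega$ this norm defines a Riemannian metric on $\G$. For small $\varepsilon>0$ there is a compact set $\mathcal K\subset\G$ containing the closed balls of radius $\varepsilon$ around all the points $u_n$ and $u_np_n$. Take $\delta$ from Lemma \ref{L2}. The hyperplanes at distance at least $\delta$ from $o$ form the set $\mathcal B\Pi_0$ for some compact $\mathcal B\subset P_+$.

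Fix $n$ and apply Lemma \ref{L2} to $a=p_n^{-1}$ and $x=o$. We get a hyperplane $\Pi$ and two paths $c$ and $p_n^{-1}c$, both starting at $o$, which we parametrize by $[0,1]$. Let $k(t)$ and $k'(t)$ be their horizontal lifts to $U$ starting at the identity. These lifts have length at most $\varepsilon$, and $p(t)=k(t)^{-1}p_nk'(t)$ belongs to $P$.

The solution of
$$\omega(\dot v)=k^{-1}\dot k,\qquad v(0)=u_n,$$
has length at most $\varepsilon$. So it exists on $[0,1]$ and stays in $\mathcal K$. By \eqref{equiv}, the curve $v'=vp$ satisfies $\omega(\dot v')=k'^{-1}\dot k'$ and $v'(0)=u_np_n$. So it also stays in $\mathcal K$.

From now on evaluate all curves at $t=1$. By the choice of $\Pi$ there are $b,b'\in\mathcal B$ with
$$k^{-1}\Pi=b\Pi_0,\qquad k'^{-1}p_n^{-1}\Pi=b'\Pi_0.$$
The element $l=b^{-1}pb'\in P$ fixes $\Pi_0$, so $l\in L_0$. Both $vb$ and $(vb)l=v'b'$ lie in the compact set $\mathcal K\mathcal B$. The group $L_0$ acts properly on the principal bundle $\G$. Hence $l$ lies in a compact set that does not depend on $n$. The same is then true of $p_n=k\,b\,l\,b'^{-1}k'^{-1}$. As $P$ is closed in $L$, the action is proper.

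\medskip
\noindent{\bf End of the proof.} By properness, the stabilizer of a point of $\G$ is compact. It therefore has a fixed point in the affine space $P/L_0$, that is, it is conjugate to a subgroup of $L_0$. Since $L_0$ acts freely, the stabilizer is trivial.

Thus $N=\G/P$ is a Hausdorff manifold, $\G\to N$ is a principal $P$-bundle, and $M=\G/L_0\to N$ is a fibre bundle whose fibres are the leaves. By Section \ref{S2}, $N$ is quaternionic and the map \eqref{Phi} is defined on all of $M$. Its lift $\G\to\G(N)$ preserves $\omega$. So this lift is a morphism of principal $P$-bundles over the identity of $N$, and hence is bijective. Therefore $\Phi$ is an isomorphism. The last claim of the theorem follows from Theorem \ref{T1}, since $N$ with its quaternionic structure is recovered from $A(N)$ as the space of leaves. $\Box$

\section{Proof of Theorem \ref{T3}}

Let $\nabla$, $R$ and $\nu_h$ be the Levi-Civita connection, the curvature and the reduced scalar curvature of $h$. Use $\nabla$ to identify $A(N)$ with $T^*N$. Expanding the definition of $R^b$ gives $R^h=-4R_0$. Hence $B=-ch$ in \eqref{dec}, where $c=\nu_h/4$.

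For a curve $\gamma=(x,\xi)$ in $T^*N$ put $X=\dot x$, $u=\xi(X)$ and $u_\alpha=\xi(I_\alpha X)$. The geodesics of $g_N$ are the extremals of the Lagrangian
$$E=\tfrac12g_N(\dot\gamma,\dot\gamma)=(\nabla_t\xi)(X)-c|X|^2-u^2+\sum_\alpha u_\alpha^2.$$
Define the covector $p$ along $x$ by $p(Y)=g_N(\dot\gamma,Y^{\rm hor})$, where $Y^{\rm hor}$ is the horizontal lift of $Y$. With $X^\flat=h(X,\cdot)$, we get from \eqref{gN}
\begin{align}
\nabla_t\xi&=p+2cX^\flat+2u\,\xi-2\sum_\alpha u_\alpha\,\xi\circ I_\alpha,\label{pdef}\\
E&=p(X)+c|X|^2+u^2-\sum_\alpha u_\alpha^2.\label{energy}
\end{align}

\medskip
\noindent{\bf Wolf spaces.} Let $N$ be a Wolf space, so that $c>0$, and let $\gamma$ be a geodesic. Let $\mathfrak f$ be the Lie algebra of Killing fields of $N$ preserving $Q$, with a norm invariant under the corresponding compact transitive group. Each $\kappa\in\mathfrak f$ lifts to a Killing field $\tilde\kappa$ of $g_N$, with horizontal part $\kappa$ and vertical part $-\xi\circ\nabla\kappa$. Consequently
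$$\mu(\kappa)=g_N(\dot\gamma,\tilde\kappa)=p(\kappa)-\xi(\nabla_X\kappa)$$
is constant along $\gamma$.

Since $N$ is symmetric, for every unit vector $Y\in T_xN$ there is $\kappa\in\mathfrak f$ with $\kappa_x=Y$ and $(\nabla\kappa)_x=0$. For it $\mu(\kappa)=p(Y)$. The isotropy algebra at $x$ contains $Q_x$, so there is also $\kappa\in\mathfrak f$ with $\kappa_x=0$ and $(\nabla\kappa)_x=I_\alpha$. For it $\mu(\kappa)=-u_\alpha$. By homogeneity the norms of all these elements are bounded independently of $x$. Hence $p$ and the $u_\alpha$ are bounded along $\gamma$.

Since $E$ is constant and $c>0$, equation \eqref{energy} now shows that $X$ and $u$ are bounded. Then \eqref{pdef} gives $|\nabla_t\xi|\leq{\rm const}\cdot(1+|\xi|)$. By Gronwall's inequality, $\xi$ and $\nabla_t\xi$ are bounded on bounded intervals. As $N$ is compact, on such intervals $\dot\gamma$ stays in a compact subset of $TA(N)$. So $A(N)$ is complete.

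\medskip
\noindent{\bf The necessary condition.} Vary first $\xi$ with $x$ fixed, and then $x$ with $\xi$ parallel in the direction of the variation. This gives the geodesic equations
$$\nabla_tX=-2uX+2\sum_\alpha u_\alpha I_\alpha X,\qquad(\nabla_tp)(Y)=-\xi(R(Y,X)X).$$
Let $x$ run along a geodesic of $h$ with unit tangent $T$, and put $X=vT$ and $\xi=fT^\flat$. Then $u_\alpha=0$ and $\xi(R(Y,X)X)=0$. By \eqref{pdef}, the equations become
\begin{equation}\label{ode}
\dot v=-2fv^2,\qquad \dot f-2cv-2f^2v={\rm const}.
\end{equation}

Suppose that $A(N)$ is complete. The solutions with $f=0$ and $v=1$ show that the geodesics of $h$, placed in the zero section, are geodesics of $g_N$. So $h$ is complete. If $c<0$, then \eqref{ode} has the solution $f=-\sqrt{-c}$, $v=(1-2\sqrt{-c}\,t)^{-1}$. If $c=0$, it has the solution $f=t-1$, $v=(1-t)^{-2}$. In both cases $|X|$ becomes infinite in finite time, which is impossible. Thus $c>0$, and $N$ is compact by Myers' theorem. $\Box$

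\section{Proof of corollaries}

We use Liouville's theorem: every isomorphism between connected open subsets of $\HP^r$ is the restriction of an element of $L$. In particular, a simply connected flat quaternionic manifold has a developing map to $\HP^r$.

\medskip
\noindent{\bf Corollary \ref{C1}.} The Wolf space $N=\Gr_2(\Co^{r+2})$ is compact and simply connected. If it were flat, the developing map would be a diffeomorphism onto $\HP^r$. This is impossible, because $b_2(N)\ne0=b_2(\HP^r)$. By Theorems \ref{T1} and \ref{T3}, $A(N)$ is complete and has holonomy group $H_1$. It is simply connected, being diffeomorphic to $T^*N$.

By \cite[Corollary 1]{Bez}, a manifold with $\nu\ne0$ that is not locally symmetric has $G^0=\Sp(1)\cdot\Sp(r,s)$ or $G^0=H_1$. So there are no groups other than the listed ones. Symmetric spaces are complete, and $\Sp(1)\cdot\Sp(r,s)$ is the holonomy group of $\Sp(r+1,s)/(\Sp(1)\times\Sp(r,s))$. $\Box$

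\medskip
\noindent{\bf Corollary \ref{C2}.} The group $G$ normalizes $G^0$ and so permutes its invariant subspaces. By Theorem A, either $G=G^0=H_1$ or $H_0\subset G\subset\hat H_0$. The groups $H_0$ and $H_1$ occur by Theorem \ref{T1}.

The space $A(\HP^r)=L/L_0$ consists of the pairs $(x,\Pi)$ of a point and a hyperplane with $x\notin\Pi$. Its metric is a multiple of the Killing form, and $Q$ is given by the subalgebra $\fsp(1)\subset\fgl(1,\Hq)$ of the isotropy algebra. The automorphism $a\mapsto(a^*)^{-1}$ of $L$, where $a^*=\bar a^t$, induces the involution $\tau(x,\Pi)=(\Pi^\perp,x^\perp)$. This is an isometry that preserves $Q$ and interchanges the two polarizations. Its fixed points $(x,x^\perp)$ form a submanifold of codimension $4r$. The quotient of the complement of this submanifold by $\tau$ has $G^0=H_0$ and no polarization. So its holonomy group is $\hat H_0$.

Now let $M$ be complete, with $\nu=-2$. If $G^0=H_1$, then $M$ is polarized, and Theorems \ref{T1} and \ref{T2} give $M\cong A(N)$ with $N$ not flat.

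Let $G^0=H_0$. By the same theorems, the universal cover of $M$ is $A(N)$ with $N$ flat and simply connected. The developing map induces a local isometry $A(N)\to A(\HP^r)$. It is a covering because $A(N)$ is complete, and so it is an isomorphism. Thus $M=A(\HP^r)/\Gamma$, and we must show that $\Gamma$ is trivial.

Let $\Gamma_0\subset\Gamma$ be the subgroup preserving the vertical polarization. It has index at most two. Its elements descend to automorphisms of $\HP^r$, and by the naturality of \eqref{Phi} they are induced by these automorphisms. So $\Gamma_0\subset L$. Every quaternionic matrix has an eigenvector, so every element of $\Gamma_0$ preserves some fibre. On the other hand, the leaves of $A(\HP^r)/\Gamma_0$ are simply connected by Theorem \ref{T2}. Hence $\Gamma_0$ is trivial.

If $\Gamma$ is not trivial, it is therefore generated by an involution $a\tau$ with $a\in L$. The relation $(a\tau)^2=1$ means that $a^*=\pm a$ for a representing matrix. If $x$ is a fixed point of $a$, then $a$ also preserves $x^\perp$, and so $a\tau$ fixes $(x,x^\perp)$. This is impossible, since $\Gamma$ acts freely. Thus $M=A(\HP^r)$. $\Box$

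\medskip
\noindent{\bf Corollary \ref{C3}.} The argument is that of Benoist and Labourie for locally homogeneous spaces \cite{BL}. Suppose that $M$ is compact and $G^0$ is not irreducible. After rescaling and passing to a double cover, we may assume that $\nu=-2$ and that $M$ has a polarization $\W$. The quaternionic bundle $TM/\W$ is orientable, so its real determinant bundle is trivial. The curvature $\Omega$ of the induced connection on this line bundle is therefore an exact $2$-form. By Theorem \ref{T1}, \eqref{parts} and \eqref{RD}, locally
$$\Omega(V,V')=\tr R^D(V,V')=4(r+1)\big(\rho(V)(X')-\rho(V')(X)\big),$$
which is non-degenerate. Then $\Omega^{4r}$ is an exact volume form on a closed manifold, contrary to Stokes' theorem. $\Box$

\end{document}
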